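\documentclass{amsart}
\usepackage{amssymb}
\usepackage{eucal}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mfQ}{\mathfrak{Q}}
\newcommand{\mfZ}{\mathfrak{Z}}
\newcommand{\mfF}{\mathfrak{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\uG}{\underline{\Gamma}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
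\newcommand{\si}{\sigma}
\newcommand{\ups}{\upsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\act}[2]{{}^{#1}\!#2}
\newcommand{\llra}[1]{\stackrel{#1}{\longrightarrow}}

\begin{document}

\title{Crossed-module cohomology via bouquets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Noohi's results on group cohomology with
coefficients in a crossed-module: the comparison of cocycles, butterflies and
gerbes, the functoriality in weak morphisms, and the long exact sequence. The
proof works over any Grothendieck site. It represents both cohomology classes
and the equivalences between them by ordinary groupoids.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{No}, Noohi describes the cohomology of a group with coefficients in a
crossed-module by cocycles, by butterflies and by gerbes. He compares the three
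descriptions, shows that they are functorial in weak morphisms, and arrives at
a nine-term exact sequence. The aim of this paper is to derive these results
from a few facts about ordinary groupoids.

Here is the statement. Let $\Gamma$ be a sheaf of groups on a site $X$, acting on
a crossed-module $\bbG=[G_1\to G_0]$ with associated group stack $\mcG$. For
$i=-1,0,1$, let $H^i(\Gamma,\bbG)$ be $\pi_{1-i}$ of the 2-groupoid of
$\mcG$-torsors over the classifying stack $B\Gamma$. We work with a pointed
bigroupoid $\mfQ(\Gamma,\bbG)$ whose objects are called bouquets.

\begin{thm}\label{T:main}\leavevmode
\begin{enumerate}
\item $\mfQ(\Gamma,\bbG)$ is biequivalent to the 2-groupoid of $\mcG$-torsors
over $B\Gamma$. Noohi's bigroupoid of butterflies $\mfZ'(\Gamma,\bbG)$ is
biequivalent to the full sub-2-groupoid of torsors that are trivial over $X$.
When $X$ is a point, all of these are biequivalent to the 2-groupoid of
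cocycles.
\item A $\Gamma$-butterfly $B\colon\bbH\to\bbG$ induces a pointed weak functor
$B_*\colon\mfQ(\Gamma,\bbH)\to\mfQ(\Gamma,\bbG)$, compatibly with composition and
with {\rm(1)}. Equivalences of crossed-modules induce biequivalences.
\item A short exact sequence $1\to\bbK\to\bbH\to\bbG\to1$ of
$\Gamma$-butterflies induces a homotopy fiber sequence
$\mfQ(\Gamma,\bbK)\to\mfQ(\Gamma,\bbH)\to\mfQ(\Gamma,\bbG)$, and an exact sequence
\begin{equation}\label{E:long}
\begin{aligned}
1&\to H^{-1}(\Gamma,\bbK)\to H^{-1}(\Gamma,\bbH)\to H^{-1}(\Gamma,\bbG)\\
 &\to H^{0}(\Gamma,\bbK)\to H^{0}(\Gamma,\bbH)\to H^{0}(\Gamma,\bbG)\\
 &\to H^{1}(\Gamma,\bbK)\to H^{1}(\Gamma,\bbH)\to H^{1}(\Gamma,\bbG).
\end{aligned}
\end{equation}
\end{enumerate}
\end{thm}

We also recover the group structure on $H^1$ for braided coefficients
(\S\ref{SS:braiding}).

\medskip
\noindent{\em The known proofs.}
The sequence \eqref{E:long} is obtained in \cite{No} from
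(\cite{AN1}, Proposition 6.4.1). This route translates butterflies into
morphisms of group stacks, compares two notions of exactness (the comparison is
stated in \cite{No} without proof), replaces a morphism by a fibration, and
then applies Breen's exact sequence \cite{Br1}, which rests on homotopical
algebra. Appendix A of \cite{No} gives a second explanation by
$\infty$-groupoids over a base; it takes the fiber sequence of the deloopings
as given. Borovoi \cite{Bo} has a cocycle proof for strict, degreewise exact
sequences of discrete crossed-modules. Cegarra and Fern\'andez \cite{CF} treat
2-groups cofibred over a category.

\medskip
\noindent{\em The bouquet approach.}
A $\bbG$-bouquet is a connected groupoid with a functor to $G_0$, whose vertex
groups are identified with $G_1$. Two observations do most of the work.

First, an equivalence between two bouquets is again a bouquet, on the disjoint
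union of their objects. So what we prove about objects is proved at the same
time about arrows and 2-arrows.

Second, the image of a bouquet under a butterfly is characterized by a
condition that is symmetric in the two wings of the butterfly
(Definition \ref{D:link}). Invariance under equivalence is then immediate, and
the kernel of $B_*$ can be read off from the definition.

After this, exactness needs a single formula, \eqref{E:lift}. The fiber sequence
in (3) is proved in Sections \ref{S:Bouquets}, \ref{S:Functoriality} and
\ref{S:Long} from the definitions alone, with no stacks, hypercovers or cocycle
identities. The one outside result used for Theorem \ref{T:main} is descent for
torsors. It enters only in \S\ref{SS:gerbes}, to match bouquets with the
definition by gerbes.

The objects themselves are not new. Bouquets are due to Duskin \cite{Du}, and
Pirashvili \cite{Pi} classifies equivariant bouquets over a crossed-module for
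discrete $\Gamma$. Close relatives are cocycle bitorsors \cite{Br1,Ul},
nonabelian bundle gerbes \cite{ACJ} and the groupoid extensions of \cite{Az}.
Writing an equivalence as a groupoid on a disjoint union is the linking
groupoid device of Morita theory. The formula for $B_*$ is Noohi's, and the
crossed-module that we use as a kernel comes from \cite{AN1}. The closest earlier
work is \cite{AN2}, where Debremaeker's gerbes bound by a crossed-module are
pushed along a butterfly by lifting them to its center. Our contribution is the
argument built from these ingredients.

\medskip
\noindent{\em Two comments on the statement.}
Over a general site, part (3) needs all torsors over $B\Gamma$. These are what
the proof of (\cite{No}, Proposition 11.3) uses. The fiber sequence in
(\cite{No}, Proposition 11.4) is stated for $\mfZ'$, and in that form it needs a
hypothesis, which holds automatically when $X$ is a point. We give the
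corrected statement and a counterexample in \S\ref{SS:restricted}. Also, we
do not revisit the 2-crossed-module formulas of (\cite{No}, \S\S5.2--5.3), on
which the theorem does not depend.

\section{Notation and conventions}

Unless we say that they are over $X$, sheaves carry a left $\Gamma$-action and
maps are equivariant. In other words, we work in the topos of sheaves on
$B\Gamma$. Its final object is $\pt$. We argue with elements, meaning local
sections, and the existence of an element is always meant locally. A
{\bf cover} is a sheaf $U$ such that $U\to\pt$ is an epimorphism. All sheaves lie
in a fixed universe.

A $\Gamma$-crossed-module is a crossed-module $\bbG=[\partial\colon G_1\to G_0]$
in this topos. The action of $G_0$ is on the right, so
$\partial(\al^g)=g^{-1}\partial(\al)g$ and $\al^{\partial\be}=\be^{-1}\al\be$.
A {\bf $\Gamma$-butterfly} $B\colon\bbH\to\bbG$ is a commutative diagram of groups
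$$\xymatrix@C=14pt@R=8pt{ H_1 \ar[rd]^{k} \ar[dd]_{\partial}
   & & G_1 \ar[ld]_{i} \ar[dd]^{\partial} \\
   & B \ar[ld]^{p} \ar[rd]_{r} & \\ H_0 & & G_0 }$$
in which $rk=1$, the diagonal $G_1\to B\to H_0$ is short exact, and
\begin{equation}\label{E:butterfly}
 b^{-1}k(\be)b=k(\be^{p(b)}),\qquad b^{-1}i(\al)b=i(\al^{r(b)}).
\end{equation}
In particular, $\ker r$ commutes with $i(G_1)$. We use the same four letters for
every butterfly. If the other diagonal is also short exact, $B$ is
{\bf reversible}; its mirror image is then a butterfly $\bbG\to\bbH$.

Arrows are multiplied from left to right. In a pointed bigroupoid, $\pi_0$ is
the set of components, $\pi_1$ is the group of isomorphism classes of loops at
the base point, and $\pi_2$ is the automorphism group of the identity loop. A
weak functor is a biequivalence if it is onto on $\pi_0$ and an equivalence on
all hom groupoids.

\section{Cohomology via bouquets}\label{S:Bouquets}

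\subsection{Bouquets}

\begin{defn}
A {\bf $\bbG$-bouquet} on a cover $U$ is a groupoid $E$ with sheaf of objects $U$,
in which any two objects are locally joined by an arrow, together with a functor
$\rho\colon E\to G_0$ and a family of isomorphisms $\iota_u\colon G_1\to E(u,u)$,
$u\in U$, such that
\begin{equation}\label{E:bouquet}
 \rho\iota_u(\al)=\partial\al,\qquad
 \iota_u(\al)\,x=x\,\iota_v(\al^{\rho(x)})\quad\text{for }x\in E(u,v).
\end{equation}
\end{defn}

We write $x\al$ for $x\,\iota_v(\al)$. This makes $E(u,v)$ a right $G_1$-torsor.
So a functor between bouquets that is the identity on $U$ and respects $\rho$ and
$\iota$ is an isomorphism. With these functors, the bouquets on $U$ form a
groupoid $Q_U(\bbG)$.

Given maps $f\colon V\to U$ and $h\colon V\to G_0$, with $V$ a cover, the
{\bf twist} of $E$ by $(f,h)$ is the bouquet $E'$ on $V$ with
$$E'(v,w)=E(fv,fw),\quad \rho'(x)=h(v)^{-1}\rho(x)h(w),\quad
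  \iota'_v(\al)=\iota_{fv}(\al^{h(v)^{-1}}).$$
For $h=1$ this is the {\bf pullback} $f^*E$. Up to a unique isomorphism there is
just one bouquet $\one$ on $\pt$, namely $G_1$ with $\rho=\partial$. Its pullback to
$U$ is denoted by $\one_U$.

\begin{lem}\label{L:glue}
Let $U,V,W$ be covers. Let $L$ and $L'$ be bouquets on $U\sqcup V$ and $V\sqcup W$
with the same restriction $F$ to $V$. Then they have a common extension to
$U\sqcup V\sqcup W$, unique up to a unique isomorphism.
\end{lem}

\begin{proof}
For an object $a$, let $Y_a$ be the sheaf of arrows of $L$ or $L'$ from $a$ to an
object of $V$. The groupoid $F$ acts on $Y_a$ on the right, simply transitively.
Let $M(a,b)$ be the sheaf of $F$-equivariant isomorphisms $Y_b\to Y_a$. Such an
isomorphism is determined by the image of one $y\in Y_b$, and this image can be
any element of $Y_a$ with the same target as $y$. Hence $M$ is a connected
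groupoid, and left multiplication identifies $L$ and $L'$ with full subgroupoids
of $M$. This provides $\iota$.

The element $\rho(m):=\rho(m(y))\rho(y)^{-1}$ does not depend on $y$, and it extends
$\rho$ to a functor on $M$. Every arrow is locally a product $m(y)\,y^{-1}$ of
arrows of $L$ and $L'$, so \eqref{E:bouquet} holds in $M$. Any other extension maps
isomorphically to $M$ by left multiplication. The isomorphism is unique because
$L$ and $L'$ generate $M$.
\end{proof}

\subsection{The bigroupoid $\mfQ(\Gamma,\bbG)$}\label{SS:Q}

The objects of $\mfQ(\bbG)=\mfQ(\Gamma,\bbG)$ are the $\bbG$-bouquets on all covers,
and the base point is $\one$. Let $E$ and $E'$ be bouquets on $U$ and $U'$. An
{\bf arrow} $E\to E'$ is a bouquet on $U\sqcup U'$ whose two restrictions are
identified with $E$ and $E'$. A {\bf 2-arrow} is an isomorphism respecting these
identifications. To compose two arrows, glue them by Lemma \ref{L:glue} and
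discard the middle cover.

By the same lemma, any chain of composable arrows extends to the disjoint union
of all its covers, uniquely up to a unique isomorphism. This gives the
associativity constraint and its coherence. The identity of $E$ is its pullback
to $U\sqcup U$, and the inverse of an arrow $L$ is $L$ with the summands
interchanged. The unit and inverse constraints come from pulling $L$ back to
three summands, one of $U$, $U'$ being repeated. Thus $\mfQ(\bbG)$ is a bigroupoid.

For any map of covers $f\colon V\to U$, pulling $E$ back to $V\sqcup U$ gives an
arrow $f^*E\to E$. In particular we have arrows $c_U\colon\one_U\to\one$. If
$T\colon E\to\one$ is an arrow, then
\begin{equation}\label{E:can}
 T\cdot c_V^{-1}\ \text{ is the pullback of $T$ along }\ U\sqcup V\to U\sqcup\pt,
\end{equation}
because the pullback of $T$ to $U\sqcup\pt\sqcup V$ extends both factors. For
example, $c_U\cdot c_V^{-1}=\one_{U\sqcup V}$.

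\section{Functoriality of $\mfQ(\Gamma,\bbG)$}\label{S:Functoriality}

Let $B\colon\bbH\to\bbG$ be a $\Gamma$-butterfly.

\begin{defn}\label{D:link}
Let $E\in Q_U(\bbH)$ and $F\in Q_U(\bbG)$. A {\bf $B$-link} from $E$ to $F$ is a
functor $\ell\colon E\times_{U\times U}F\to B$ such that
$$p\,\ell(x,y)=\rho(x),\qquad r\,\ell(x,y)=\rho(y),\qquad
  \ell(\iota_u\be,\iota_u\al)=k(\be)\,i(\al).$$
\end{defn}

\begin{lem}\label{L:link}
Every $E\in Q_U(\bbH)$ has a $B$-link to some $B_*E\in Q_U(\bbG)$. The pair
consisting of $B_*E$ and the link is unique up to a unique isomorphism.
\end{lem}

\begin{proof}
Consider the groupoid $E\times_{H_0}B$ of pairs $(x,b)$ with $\rho(x)=p(b)$. By
\eqref{E:butterfly} and \eqref{E:bouquet}, the loops $(\iota_u\be,k\be)$ are stable
under conjugation. Let $F$ be the quotient by these loops, and put
$$\rho[x,b]=r(b),\qquad \iota_u(\al)=[1_u,i\al].$$
For a fixed $x\in E(u,v)$, the map $b\mapsto[x,b]$ is a bijection from
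$p^{-1}(\rho x)$ to $F(u,v)$. Since $p$ is onto with kernel $i(G_1)$, it follows that
$F$ is connected and that $\iota_u$ is an isomorphism. The identities
\eqref{E:bouquet} follow from $ri=\partial$ and \eqref{E:butterfly}. The rule
$\ell(x,[x,b])=b$ defines a link.

Let $\ell'$ be a link from $E$ to $F'$. Then $\ell'(x\be,y)=\ell'(x,y)k(\be)$, so the
class $[x,\ell'(x,y)]$ depends only on $y$. This defines a morphism of bouquets
$F'\to F$, and it is the only one that carries $\ell'$ to $\ell$.
\end{proof}

Thus a link from $E$ to $F$ is the same as an isomorphism $B_*E\cong F$.

\begin{prop}\label{P:functor}
The rule $E\mapsto B_*E$ defines a pointed weak functor $\mfQ(\bbH)\to\mfQ(\bbG)$,
compatibly with isomorphisms and composition of butterflies. If $B$ is
reversible, then $B_*\colon Q_U(\bbH)\to Q_U(\bbG)$ is an equivalence for every $U$,
and $B_*\colon\mfQ(\bbH)\to\mfQ(\bbG)$ is a biequivalence.
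\end{prop}

\begin{proof}
Links pull back, so $B_*$ commutes with pullback. It therefore takes arrows to
arrows and gluings to gluings. Isomorphisms of butterflies transport links.

The composite of $C\colon\bbK\to\bbH$ and $B$ is the butterfly on the quotient of
$C\times_{H_0}B$ by the elements $(i\be,k\be)$, with $k,p$ induced from $C$ and $i,r$
from $B$. Suppose that $\ell$ is a $C$-link from $D$ to $E$ and $\ell'$ is a $B$-link
from $E$ to $F$. Then $(w,y)\mapsto[\ell(w,x),\ell'(x,y)]$ is independent of $x$, and
it links $D$ to $F$. Hence $(B\circ C)_*\cong B_*C_*$. All these isomorphisms are
coherent, by the uniqueness in Lemmas \ref{L:glue} and \ref{L:link}.

If $B$ is reversible, a link from $E$ to $F$ is also a link from $F$ to $E$ for the
mirror image of $B$. So the mirror image induces a quasi-inverse.
\end{proof}

\begin{ex}\label{E:strict}
A strict morphism $(f_1,f_0)\colon\bbH\to\bbG$ gives the butterfly $H_0\ltimes G_1$,
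with the evident $i$ and $p$, and with $k(\be)=(\partial\be,f_1\be^{-1})$ and
$r(h,\al)=f_0(h)\partial\al$. Links correspond to functors $\tilde f\colon E\to F$ over
$U$ with $\rho\tilde f=f_0\rho$ and $\tilde f\iota=\iota f_1$, by the rule
$\ell(x,\tilde f(x)\al)=(\rho x,\al)$. In particular, the identity acts as the
identity. The diagonal $(k,r)$ is the mapping cone of $(f_1,f_0)$, so it is short
exact precisely when the morphism is an equivalence.
\end{ex}

\section{Relation to the three approaches}\label{S:Comparison}

Let $\uG$ be the cover given by $\Gamma$ acting on itself by left translation.
Sheaves over $\uG$ are the same as sheaves over $X$, and $\uG\to\pt$ corresponds to
$X\to B\Gamma$. We shall see that butterflies are bouquets on $\uG$, that cocycles
are their coordinates, and that bouquets are descent data for torsors.

\subsection{Relation to butterflies}

We recall $\mfZ'(\Gamma,\bbG)$ from (\cite{No}, \S9.2). An object is an extension
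$G_1\llra{\iota}E\llra{\pi}\Gamma$ of groups over $X$, with product written $*$, and a
map $\rho\colon E\to G_0$ such that
\begin{equation}\label{E:object}
\begin{gathered}
 \rho\iota=\partial,\qquad \rho(x*y)=\rho(x)\cdot\act{\pi(x)}{\rho(y)},\\
 \iota(\al)*x=x*\iota\big(\act{\pi(x)^{-1}}{(\al^{\rho(x)})}\big).
\end{gathered}
\end{equation}
An arrow $E\to E'$ consists of a right $G_1$-torsor $P$ over $X$, a map
$\vf\colon P\to G_0$ with $\vf(a\al)=\vf(a)\partial\al$, and isomorphisms
$t_a\colon E\to E'$ over $\Gamma$, for $a\in P$, such that
\begin{equation}\label{E:arrow}
\begin{gathered}
 t_{a\al}(x)=\iota(\al)^{-1}*t_a(x)*\iota(\al),\\
 \rho\,t_a(x)=\vf(a)^{-1}\cdot\rho(x)\cdot\act{\pi(x)}{\vf(a)},\qquad
 t_a\iota(\al)=\iota(\al^{\vf(a)}).
\end{gathered}
\end{equation}
(In \cite{No} this family is written as one map $x\mapsto[a,t_a(x)]$.) The 2-arrows
are the isomorphisms of torsors that preserve $\vf$ and $t$. Make $P$ a bitorsor by
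$\al a=a\al^{\vf(a)}$. The composite of two arrows is then $P\times^{G_1}P'$, with
$\vf(a)\vf'(a')$ and $t'_{a'}\circ t_a$.

\begin{prop}\label{P:butterflies}
$\mfZ'(\Gamma,\bbG)$ is biequivalent to the full sub-bigroupoid of $\mfQ(\bbG)$ formed
by the bouquets on $\uG$.
\end{prop}

\begin{proof}
Take a bouquet on the disjoint union of $n$ copies of $\uG$. Each arrow is a unique
translate of an arrow that starts at the unit of one of the copies. If such an
arrow $x$ ends at $\si$ in some copy, put $\pi(x)=\si$. With the product
$x*y=x\cdot\act{\pi(x)}{y}$, these arrows form a groupoid $\bar E$ over $X$ with $n$
objects. The functor $\pi$ maps each hom sheaf onto $\Gamma$, each vertex group is
an extension of $\Gamma$ by $G_1$, and the conditions on $\rho$ and $\iota$ become
\eqref{E:object}. Conversely, such an $\bar E$ gives back the bouquet as
$\Gamma\times\bar E$, with $(\si,x)$ standing for $\act{\si}{x}$. For $n=1$ this
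identifies the objects.

For $n=2$, put
$$P=\{a\in\bar E(1,2):\pi(a)=1\},\qquad \vf=\rho|_P,\qquad t_a(x)=a^{-1}*x*a.$$
Then \eqref{E:arrow} follows from \eqref{E:object}. Conversely, given $(P,\vf,t)$,
let $\bar E(1,2)$ be $P\times E'$ modulo $(a\al,y)\sim(a,\iota(\al)*y)$, with
$$x*[a,y]*y'=[a,t_a(x)*y*y'],\qquad \pi[a,y]=\pi(y),\qquad
  \rho[a,y]=\vf(a)\rho(y),$$
and let $\bar E(2,1)$ consist of the formal inverses. The first condition in
\eqref{E:arrow} makes the product well defined, and the other two give
\eqref{E:object}. These constructions are mutually inverse up to canonical
isomorphism, so the hom groupoids agree.

For $n=3$, the product $a*a'$ identifies $P\times^{G_1}P'$ with the torsor of the
composite, and $t_{a*a'}=t'_{a'}\circ t_a$. So the compositions agree too.
\end{proof}

In these terms, Lemma \ref{L:link} sends $E$ to $(E\times_{H_0}B)/H_1$ with the
product $(x,b)*(y,c)=(x*y,\,b\cdot\act{\pi(x)}{c})$, and it sends $P$ to
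$(P\times_{H_0}B)/H_1$. This is the pushforward of (\cite{No}, \S9.3).

\subsection{Relation to cocycles}

In this subsection $X$ is a point. A {\bf cocycle} is a pair of maps
$q\colon\Gamma\to G_0$ and $\vep\colon\Gamma\times\Gamma\to G_1$, with $q(1)=1$ and
$\vep(1,\si)=\vep(\si,1)=1$, such that
\begin{equation}\label{E:cocycle}
\begin{gathered}
 q(\si\tau)\,\partial\vep(\si,\tau)=q(\si)\,\act{\si}{q(\tau)},\\
 \vep(\si\tau,\ups)\,\vep(\si,\tau)^{\act{\si\tau}{q(\ups)}}
   =\vep(\si,\tau\ups)\,\act{\si}{\vep(\tau,\ups)}.
\end{gathered}
\end{equation}
An arrow $(q,\vep)\to(q',\vep')$ is an element $g\in G_0$ and a map
$\theta\colon\Gamma\to G_1$, with $\theta(1)=1$, such that
\begin{equation}\label{E:cobound}
\begin{gathered}
 g\,q'(\si)\,\partial\theta(\si)=q(\si)\,\act{\si}{g},\\
 \theta(\si\tau)\,\vep(\si,\tau)^{\act{\si\tau}{g}}
   =\vep'(\si,\tau)\,\theta(\si)^{\act{\si}{q'(\tau)}}\,\act{\si}{\theta(\tau)}.
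\end{gathered}
\end{equation}
The composite of $(g,\theta)$ and $(g',\theta')$ is
$\big(gg',\ \si\mapsto\theta'(\si)\theta(\si)^{\act{\si}{g'}}\big)$. Each $\mu\in G_1$
is a 2-arrow from $(g,\theta)$ to
$\big(g\partial\mu,\ \si\mapsto(\mu^{-1})^{q'(\si)}\theta(\si)\,\act{\si}{\mu}\big)$.
The homotopy groups of this 2-groupoid are the cohomologies of
(\cite{No}, \S\S3--4).\footnote{The last two formulas reduce to those of \cite{No}
for loops at the trivial cocycle, which is all that $H^{-1}$ and $H^0$ involve. For
general arrows they are needed in the form given here.}

\begin{prop}\label{P:cocycles}
If $X$ is a point, then $\mfQ(\bbG)$, $\mfZ'(\Gamma,\bbG)$ and the 2-groupoid of
cocycles are biequivalent.
\end{prop}

\begin{proof}
Every cover receives a map from $\uG$, so by \S\ref{SS:Q} every bouquet is connected
to one on $\uG$. Hence $\mfQ(\bbG)\simeq\mfZ'(\Gamma,\bbG)$.

In each bouquet on $\uG$ choose arrows $x_\si\colon1\to\si$ with $x_1=1$. In each arrow
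between two such bouquets choose a point $a\in P$. Define
\begin{gather*}
 q(\si)=\rho(x_\si),\qquad x_\si\cdot\act{\si}{x_\tau}=x_{\si\tau}\,\vep(\si,\tau),\\
 g=\rho(a),\qquad x_\si\cdot\act{\si}{a}=a\,x'_\si\,\theta(\si).
\end{gather*}
Applying $\rho$ gives the first equations of \eqref{E:cocycle} and
\eqref{E:cobound}. The second equations come from the two bracketings of
$x_\si\cdot\act{\si}{x_\tau}\cdot\act{\si\tau}{x_\ups}$ and of
$x_\si\cdot\act{\si}{x_\tau}\cdot\act{\si\tau}{a}$. Replacing $a$ by $aa'$, or by $a\mu$,
gives the formula for composition, or for 2-arrows.

Conversely, a cocycle defines a bouquet whose arrows are the symbols
$\act{\nu}{x_\si}\,\al\colon\nu\to\nu\si$, with
$\rho(\act{\nu}{x_\si}\,\al)=\act{\nu}{q(\si)}\,\partial\al$ and
$$(\act{\nu}{x_\si}\,\al)(\act{\nu\si}{x_\tau}\,\be)=\act{\nu}{x_{\si\tau}}\
  \act{\nu}{\vep(\si,\tau)}\,\al^{\act{\nu\si}{q(\tau)}}\be.$$
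Indeed, the first equation of \eqref{E:cocycle} makes $\rho$ multiplicative and
reduces associativity to the symbols with $\al=1$, where it is the second equation.
Likewise, $(g,\theta)$ defines an arrow with $P=aG_1$, $\vf(a)=g$ and
$t_a(x_\si\al)=x'_\si\,\theta(\si)\,\al^{\act{\si}{g}}$. Here the equations
\eqref{E:cobound} say that $t_a$ transforms $\rho$ as in \eqref{E:arrow} and is a
homomorphism. Finally, a 2-arrow is determined by the preimage $a\mu$ of the chosen
point of its target.
\end{proof}

By Example \ref{E:strict}, a strict morphism acts on cocycles by composition with
$f_0$ and $f_1$, as usual.

\subsection{Relation to gerbes}\label{SS:gerbes}

A section of the group stack $\mcG=[G_0/G_1]$ over a sheaf $S$ is a right
$G_1$-torsor $P$ over $S$ with a map $\vf\colon P\to G_0$ such that
$\vf(a\al)=\vf(a)\partial\al$. The product is $P\times^{G_1}P'$, as above. We use the
standard descent property of torsors \cite{Br1,Br2}: {\em right $\mcG$-torsors form a
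2-stack, in which every object is locally trivial and the self-equivalences of the
trivial object form the group stack $\mcG$.}

It follows that a torsor $\mcP$ with a section $s$ over a cover $U$ is equivalent to a
descent datum on the trivial torsor. Such a datum is a section $(E,\rho)$ of $\mcG$
over $U\times U$ with associative isomorphisms
$$E(u,v)\times^{G_1}E(v,w)\to E(u,w).$$

These data are exactly the bouquets on $U$. Indeed, left and right multiplication by
an element of $E$ are maps of torsors, so they are bijective and $E$ is a groupoid.
With $\iota_u(\al)=1_u\al$, the rule $\al x=x\al^{\rho(x)}$ is \eqref{E:bouquet}. In the
other direction, the product of a bouquet gives such isomorphisms. So we have an
equivalence, compatible with pullback,
\begin{equation}\label{E:descent}
 \{\text{pairs }(\mcP,s)\text{ with }s\in\mcP(U)\}\ \simeq\ Q_U(\bbG),\qquad
 (\mcP,s)\mapsto E(\mcP,s).
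\end{equation}

\begin{prop}\label{P:gerbes}
The 2-groupoid of $\mcG$-torsors over $B\Gamma$ is biequivalent to $\mfQ(\bbG)$.
The torsors that are trivial over $X$ correspond to the objects connected to a
bouquet on $\uG$.
\end{prop}

\begin{proof}
Choose a section of each torsor over some cover, taking the unit for the trivial
torsor. Send $(\mcP,s)$ to $E(\mcP,s)$, and send $f\colon\mcP\to\mcP'$ to the arrow
$E(\mcP',fs\sqcup s')$. This respects composition, since
$E(\mcP'',f'fs\sqcup f's'\sqcup s'')$ is a gluing of the images of $f$ and $f'$.

By \eqref{E:descent}, every bouquet has the form $E(\mcP,t)$. It is connected to
$E(\mcP,s)$ by $E(\mcP,t\sqcup s)$. So the functor is onto on $\pi_0$.

Now apply \eqref{E:descent} to $U\sqcup U'$, $U$ and $U'$. An arrow
$E(\mcP,s)\to E(\mcP',s')$ amounts to a torsor $\mcR$ with sections $t,t'$ and
equivalences $(\mcP,s)\simeq(\mcR,t)$ and $(\mcP',s')\simeq(\mcR,t')$. The equivalences
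determine $t$ and $t'$, and the second one identifies $\mcR$ with $\mcP'$. What is left
is a morphism $\mcP\to\mcP'$. So the hom groupoids are equivalent.

The last assertion holds because a section over $\uG$ is a trivialization over $X$.
\end{proof}

The morphism of group stacks attached to a butterfly $B$ is
$P\mapsto(P\times_{H_0}B)/H_1$. Extension of the structure group applies it to descent
data, and this is the construction in Lemma \ref{L:link}. Parts (1) and (2) of
Theorem \ref{T:main} are now proved. In particular,
$H^i(\Gamma,\bbG)=\pi_{1-i}\mfQ(\bbG)$.

\subsection{In the presence of a braiding}\label{SS:braiding}

This subsection is not used later. A $\Gamma$-equivariant braiding $\{\,,\}$ on $\bbG$,
with $\partial\{g,h\}=g^{-1}h^{-1}gh$, makes $\mcG$ braided. Recall
(\cite{JS}, \S5) that the product of a braided monoidal category is a monoidal
functor, that its associativity and unit constraints are monoidal transformations,
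and that the braiding is one too if it is symmetric.

Apply this to descent data. We obtain a monoidal structure on $Q_U(\bbG)$, symmetric
if the braiding is, with $(E\otimes F)(u,v)=E(u,v)\times^{G_1}F(u,v)$ and
$$[x,y]\,[x',y']=[xx',yy']\,\{\rho y,\rho x'\}^{\rho y'}.$$
Every object is invertible, since $(P,P')\mapsto(P,P\times^{G_1}P')$ is a monoidal
self-equivalence of $\mcG\times\mcG$. Bouquets on different covers are multiplied after
pulling back to the product of the covers. This respects arrows, as
$(U\sqcup U')\times V=(U\times V)\sqcup(U'\times V)$. Hence $H^1(\Gamma,\bbG)$ is a group,
abelian in the symmetric case. The group $H^0(\Gamma,\bbG)$ is abelian because $\mcG$ is
braided.

The product $\otimes$ is pushforward along $\mcG\times\mcG\to\mcG$, which is how the
products of butterflies and of torsors are defined in \cite{No}. For cocycles, choosing
the arrows $[x_\si,y_\si]$ gives $q=q_1q_2$ and
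$$\vep(\si,\tau)=\vep_1(\si,\tau)^{q_2(\si\tau)}\,\vep_2(\si,\tau)\,
  \{q_2(\si),\act{\si}{q_1(\tau)}\}^{\act{\si}{q_2(\tau)}},$$
which is the product of (\cite{No}, \S4.1). So the comparisons respect products.

\section{Cohomology long exact sequence}\label{S:Long}

\subsection{Short exact sequences}

Following (\cite{No}, \S11.1), a sequence of $\Gamma$-butterflies
$$1\to\bbK\llra{C}\bbH\llra{B}\bbG\to1$$
is {\bf short exact} if there is an equivariant homomorphism $\delta\colon C\to B$, with
$\delta i=k$ and $p\delta=r$, such that
$$1\to K_1\llra{k}C\llra{\delta}B\llra{r}G_0\to1$$
is exact. Fix such a $\delta$. The first lemma below uses exactness at $K_1$, $C$ and
$B$. The second uses exactness at $G_0$.

\begin{lem}\label{L:kernel}
The functor $C_*$ lifts to an equivalence from $Q_U(\bbK)$ to the groupoid of pairs
$(E,\psi)$, where $E\in Q_U(\bbH)$ and $\psi\colon B_*E\cong\one_U$. It is compatible with
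pullback.
\end{lem}

\begin{proof}
Let $N=\ker(r\colon B\to G_0)$, acting on $H_1$ through $p$. By \eqref{E:butterfly},
$\bbN=[k\colon H_1\to N]$ is a crossed-module.

An isomorphism $\psi$ is a link from $E$ to $\one_U$. The hom sheaves of $\one_U$ are
$G_1$, and $N$ commutes with $i(G_1)$. So these links are the maps
$\ell(x,\al)=\lambda(x)i(\al)$, where $\lambda\colon E\to N$ is a functor with
$p\lambda=\rho$ and $\lambda\iota=k$. In other words, a pair $(E,\psi)$ is an
$\bbN$-bouquet $(E,\lambda,\iota)$.

With $\delta$ in place of $r$, the group $C$ is a butterfly $\bbK\to\bbN$. It is
reversible, because $1\to K_1\to C\to N\to1$ is exact. By Proposition \ref{P:functor} it
gives an equivalence $Q_U(\bbK)\simeq Q_U(\bbN)$. Since $p\delta=r$, a link from $D$ to
$(E,\lambda,\iota)$ is also a $C$-link from $D$ to $E$. So $E=C_*D$.
\end{proof}

\begin{lem}\label{L:lift}
Let $E\in Q_U(\bbH)$, and let $T\colon B_*E\to\one$ be an arrow. Then there are a cover
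$V$, an $\bbH$-bouquet $L$ on $U\sqcup V$ extending $E$, and an isomorphism
$B_*L\cong T\cdot c_V^{-1}$ that is the identity over $U$.
\end{lem}

\begin{proof}
The arrow $T$ is a $\bbG$-bouquet on $U\sqcup\{o\}$. Put
$$V=\{(u,y,b)\ :\ u\in U,\ \ y\in T(u,o),\ \ b\in B,\ \ r(b)=\rho(y)\}.$$
This is a cover, because $r$ is onto. For $w\in V$ write $w=(u_w,y_w,b_w)$, and for
$w\in U$ put $(u_w,y_w,b_w)=(w,1,1)$. Let $L$ be the twist of $E$ by
$w\mapsto(u_w,p(b_w))$.

By \eqref{E:can}, $T'=T\cdot c_V^{-1}$ is the pullback of $T$ to $U\sqcup V$. If
$z\in T'(w,w')$, then $y_wzy_{w'}^{-1}$ is an arrow of $B_*E$ from $u_w$ to $u_{w'}$. Let
$\ell$ be the link from $E$ to $B_*E$. For $x\in L(w,w')$, set
\begin{equation}\label{E:lift}
 \ell'(x,z)=b_w^{-1}\cdot\ell\big(x,\ y_w\,z\,y_{w'}^{-1}\big)\cdot b_{w'}.
\end{equation}
This is a functor, and it equals $\ell$ over $U$. We check that it is a link.

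First, $p\ell'(x,z)=p(b_w)^{-1}\rho(x)p(b_{w'})$, which is the value of $\rho$ in the twist
$L$. Second, $r\ell'(x,z)=\rho(z)$, since $r(b_w)=\rho(y_w)$. Third, let $x=\iota_w\be$ and
$z=\iota_w\al$. Then the arguments of $\ell$ in \eqref{E:lift} are
$\iota(\be^{p(b_w)^{-1}})$ and $\iota(\al^{r(b_w)^{-1}})$. By \eqref{E:butterfly} its value
is $b_wk(\be)i(\al)b_w^{-1}$, so $\ell'(x,z)=k(\be)i(\al)$.
\end{proof}

\subsection{The fiber sequence}

Let $\mfF$ be the homotopy fiber of $B_*\colon\mfQ(\bbH)\to\mfQ(\bbG)$ over $\one$. Its
objects are the pairs $(E,T)$ with $T\colon B_*E\to\one$. An arrow $(E,T)\to(E',T')$ is an
arrow $L\colon E\to E'$ with a 2-arrow $B_*L\cong T\cdot T'^{-1}$. The 2-arrows are those of
$\mfQ(\bbH)$ that respect this datum.

For $D\in Q_U(\bbK)$, Lemma \ref{L:kernel} identifies $B_*C_*D$ with $\one_U$. Applying this
to objects and to arrows, we get a pointed weak functor
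$$\Phi\colon\mfQ(\bbK)\to\mfF,\qquad D\mapsto(C_*D,c_U).$$

\begin{prop}\label{P:fiber}
$\Phi$ is a biequivalence.
\end{prop}

\begin{proof}
We have $c_U\cdot c_{U'}^{-1}=\one_{U\sqcup U'}$. So an arrow $\Phi D\to\Phi D'$ is a pair
$(L,\psi)$ on $U\sqcup U'$, as in Lemma \ref{L:kernel}, whose restrictions are identified
with the pairs attached to $D$ and $D'$. By that lemma, applied to $U\sqcup U'$, $U$ and
$U'$, the groupoid of these is equivalent to the groupoid of arrows $D\to D'$.

Given $(E,T)$, take $L$ as in Lemma \ref{L:lift}. Over $V$, the isomorphism given there
reads $B_*(L|_V)\cong\one_V$. By Lemma \ref{L:kernel}, this pair comes from some
$D\in Q_V(\bbK)$. Then $L$ is an arrow $(E,T)\to\Phi D$.
\end{proof}

\begin{cor}\label{C:long}
The sequence \eqref{E:long} is exact.
\end{cor}

\begin{proof}
This is the usual sequence of a homotopy fiber (compare \cite{DKV}); we recall the
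argument. Identify $H^i(\Gamma,\bbK)$ with $\pi_{1-i}\mfF$. The connecting map
$H^0(\Gamma,\bbG)\to\pi_0\mfF$ sends a loop $T$ to $(\one,T)$. By the definition of $\mfF$:
\begin{itemize}
\item $(\one,T)$ is connected to the base point if and only if $T\cong B_*L$ for a loop $L$;
\item $(E,T)$ is connected to some $(\one,T')$ if and only if $E$ is connected to $\one$;
\item $E$ occurs in an object of $\mfF$ if and only if $B_*E$ is connected to $\one$.
\end{itemize}
This is exactness at $H^0(\Gamma,\bbG)$, $H^1(\Gamma,\bbK)$ and $H^1(\Gamma,\bbH)$.

The groupoid of loops in $\mfF$ is the homotopy fiber of the monoidal functor that $B_*$
induces on loops. The same three statements for this functor give exactness at
$H^{-1}(\Gamma,\bbG)$, $H^0(\Gamma,\bbK)$ and $H^0(\Gamma,\bbH)$, the maps now being
homomorphisms. Finally, $\pi_2\mfF$ is by definition the kernel of
$\pi_2\mfQ(\bbH)\to\pi_2\mfQ(\bbG)$.
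\end{proof}

This completes the proof of Theorem \ref{T:main}.

\subsection{The fiber sequence for $\mfZ'$}\label{SS:restricted}

Write $H^i(X,\mcG)$ for the cohomology obtained by forgetting the action of $\Gamma$.

\begin{cor}
Suppose that $H^0(X,\mcH)\to H^0(X,\mcG)$ is onto, as it is when $X$ is a point. Then
$\mfZ'(\Gamma,\bbK)\to\mfZ'(\Gamma,\bbH)\to\mfZ'(\Gamma,\bbG)$ is a homotopy fiber sequence.
\end{cor}

\begin{proof}
By Propositions \ref{P:butterflies}, \ref{P:gerbes} and \ref{P:fiber}, the homotopy fiber is
the full sub-bigroupoid of those $D\in\mfQ(\bbK)$ for which $C_*D$ is trivial over $X$. By
Corollary \ref{C:long} for the trivial group, the hypothesis makes the kernel of
$H^1(X,\mcK)\to H^1(X,\mcH)$ trivial. So these $D$ are the ones that are trivial over $X$.
\end{proof}

\begin{rem}
The hypothesis cannot be omitted. Let $\Gamma=1$, let $X$ be the circle, and consider the
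sheaves of continuous maps to the groups in
$0\to\mathbb{Z}\to\mathbb{R}\to\mathbb{R}/\mathbb{Z}\to0$, viewed as crossed-modules with
$G_1=1$. All three bigroupoids $\mfZ'$ are connected. But the components of the homotopy fiber
are the maps $X\to\mathbb{R}/\mathbb{Z}$ modulo those that lift to $\mathbb{R}$, and there is
one for each degree.
\end{rem}

\end{document}
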